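\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Adv}{\mathrm{Adv}}

\begin{document}

\title[A Short Proof that Counting Stars is Optimal]{A Short Proof that Counting Stars\\ is Constant-Degree Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider detecting an \emph{arbitrary} graph $H=H_n$ planted in $G(n,p)$, where $p=\Omega(1)$. Yu, Zadik and Zhang proved that whenever the constant-degree advantage of this task diverges, a signed star count strongly separates the two hypotheses. We give a short, self-contained proof of their theorem in full generality.

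The hard step of the original argument is a second moment calculation over the ways in which two stars can intersect. We replace it by one application of Parseval's identity, with the planted copy held fixed. The only combinatorial input to this step is that an edge has two endpoints. The same estimates show that one polynomial, which does not depend on $H$, is constant-degree optimal for every $H$.
\end{abstract}

\maketitle

\section{Introduction}

Finding a structure hidden in an Erd\H{o}s--R\'enyi graph is a standard test case for the gap between statistical and efficient inference. The best known instance is the planted clique problem \cite{Jer92}. More recent work lets the hidden graph be arbitrary \cite{Hul22,MNSSZ23,YZZ,EH25}, which leads to the following task.

\begin{definition}[Planted subgraph detection task]\label{dfn:planted}
Let $p=p_n\in(0,1)$, and let $H=H_n$ be any graph with at most $n$ vertices. We add isolated vertices so that its vertex set is $[n]$. The goal is to decide which of two distributions generated an observed graph $G$.
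\begin{enumerate}
\item (Null distribution $\QQ$) The graph $G$ is drawn from $G(n,p)$.
\item (Planted distribution $\PP$) The graph $G$ is the union of a sample of $G(n,p)$ and $\pi(H)$, where $\pi$ is an independent, uniformly random permutation of $[n]$.
\end{enumerate}
\end{definition}

\subsection*{Low-degree polynomials}
A common proxy for efficient tests is the class of low-degree polynomials in the edge indicators \cite{Hop18,KWB19}. If the low-degree advantage is bounded, no such polynomial strongly separates $\PP$ and $\QQ$ (see Definitions \ref{dfn:sep} and \ref{dfn:adv}). The converse fails in general \cite{DMW23}, because the advantage ignores the variance under $\PP$. Yu, Zadik and Zhang \cite{YZZ} showed that the converse does hold for the task above when the degree is constant and $p=\Omega(1)$. Moreover, the separating polynomial can always be taken to be a signed star count.

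\subsection*{The second moment bottleneck}
Most of the proof in \cite{YZZ} is spent on the variance of a star count under $\PP$.\footnote{Statement numbers and descriptions of proofs from \cite{YZZ} refer to the arXiv version of March 2024.} The second moment is expanded over pairs of stars, and the pairs are sorted by their intersection pattern. Each pattern is then compared with the squared mean \cite[Proposition 6.2]{YZZ}. This comparison has cases according to whether the two centers coincide, how many edges are shared, and how large the maximum degree of $H$ is. It also uses that the star was chosen to maximize a rescaled advantage. We ask:
\begin{quote}
\centering\emph{Can the variance of a star count be bounded without looking at pairs of stars?}
\end{quote}

\subsection*{Main Contributions (Informal)}
\begin{itemize}
\item We show that it can. Once the planted copy is held fixed, the Fourier coefficients of a star count in the remaining edges are explicit, and the variance is bounded by the sum of their squares (Proposition \ref{prop:moments}). The bound holds for every star, with explicit constants.
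\item Together with a direct estimate of the advantage (Proposition \ref{prop:adv}), this proves the theorem of \cite{YZZ} (Theorem \ref{thm:main}). The proof uses no outside result beyond orthonormality and the Cauchy--Schwarz inequality.
\item The degree-profile criterion of \cite{YZZ} follows in a few lines, along with an optimal test that does not depend on $H$ (Corollary \ref{cor:main}).
\end{itemize}

\subsection*{Further comparison with previous work}
Theorem \ref{thm:main} is due to \cite{YZZ}, and we know of no other proof of it. One idea below is also theirs: a subgraph count can be bounded by deleting edges until only stars remain. They do this by a recursion through components and spanning trees \cite[Proposition 6.1]{YZZ}. We do it in one step, using the textbook fact that a minimal edge cover is a star forest.

Our treatment of the variance is where the two proofs differ, and its ingredients are standard. Fixing the planted copy by symmetry is a familiar device, which \cite{YZZ} also use in a counterexample with a planted clique. The factor $2$ in \eqref{eq:parseval} is the usual Efron--Stein type bound \cite{ES81} for a sum of functions in which each independent variable appears at most twice.

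Among later works, Bangachev and Bresler \cite{BB25} prove analogous optimality theorems for several families of stochastic block models. They also point out that the signed count of stars with a given center depends only on the degree of that center. Elimelech and Huleihel \cite{EH25} study statistical thresholds and $O(\log n)$-degree lower bounds for arbitrary planted graphs, with efficient tests based on the edge count and the maximum degree.

\section{Main Results}

We view a graph on $[n]$ as its vector $(G_e)$ of edge indicators, and use the same notions of success as \cite{YZZ}.

\begin{definition}[Strong separation]\label{dfn:sep}
A polynomial $f=f_n$ strongly separates $\PP$ and $\QQ$ if
\[
\frac{\max\big\{\sqrt{\Var_\PP f},\sqrt{\Var_\QQ f}\big\}}{|\EE_\PP f-\EE_\QQ f|}\longrightarrow 0 .
\]
\end{definition}

\begin{definition}[Advantage]\label{dfn:adv}
For $f$ not identically zero on graphs, let $\Adv(f)=\EE_\PP f/\sqrt{\EE_\QQ f^2}$. The maximum of $\Adv(f)$ over polynomials of degree at most $D$ is denoted by $\Adv^{\le D}$.
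\end{definition}

\subsection*{Signed star counts}
For a set $S$ of edges of $K_n$, put
\[
\chi_S=\prod_{e\in S}x_e,\qquad\text{where}\quad x_e=\frac{G_e-p}{\sqrt{p(1-p)}} .
\]
The star $K_{1,t}$ consists of a center joined to $t$ leaves. Its signed count $f_{K_{1,t}}$ is the sum of $\chi_S$ over all edge sets $S$ that form a copy of $K_{1,t}$.

\subsection{Main Result: Optimality of Star Counts}

\begin{theorem}[{\cite[Theorem 2.4]{YZZ}}]\label{thm:main}
Let $D=O(1)$ and $p=\Omega(1)$, and consider the task of Definition \ref{dfn:planted} for any $H=H_n$.
\begin{itemize}
\item If $\limsup_{n\to\infty}\Adv^{\le D}<\infty$, then $\PP$ and $\QQ$ are not strongly separated by any polynomial of degree at most $D$.
\item If $\Adv^{\le D}\to\infty$, then $f_{K_{1,t}}$ strongly separates $\PP$ and $\QQ$ for some $1\le t\le D$, and $\Adv(f_{K_{1,t}})\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
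As in \cite{YZZ}, $p$ may tend to $1$ at any rate, and $t$ is chosen separately for each $n$. Remark \ref{rem:t} shows that $t$ must be allowed to depend on $n$.
\end{remark}

\subsection{The degree profile, and one test for every $H$}

Let $d_v$ be the degree of $v$ in $H$, and define
\[
\lambda=\sqrt{\frac{1-p}{p}},\qquad
a_v=\frac{\lambda d_v}{\sqrt n},\qquad
R_t=\frac1{\sqrt n}\sum_{v\in[n]}a_v^t,\qquad
R=1+\max_{1\le t\le D}R_t .
\]
Let $E_v$ be the set of edges of $K_n$ that contain $v$. We normalize the star counts as
\[
g_t=n^{-(t+1)/2}\sum_{v\in[n]}\ \sum_{S\subseteq E_v,\ |S|=t}\chi_S .
\]
Thus $g_t=n^{-(t+1)/2}f_{K_{1,t}}$ for $t\ge2$, and $g_1=2n^{-1}f_{K_{1,1}}$. Positive scaling affects neither the advantage nor strong separation, so we work with $g_t$ throughout.

\begin{corollary}\label{cor:main}
For $D=O(1)$, $p=\Omega(1)$ and any $H=H_n$, the following are equivalent.
\begin{enumerate}
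\item[(a)] Some polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
\item[(b)] $\Adv^{\le D}\to\infty$.
\item[(c)] $R\to\infty$.
\item[(d)] The polynomial $g_1+g_D$ strongly separates $\PP$ and $\QQ$.
\end{enumerate}
\end{corollary}

The equivalence of (a) and (c) is \cite[Corollary 2.8]{YZZ}. Part (d) is a variant of \cite[Theorem 3.2]{YZZ}, which says that one of $t=1$ and $t=D$ is optimal. Adding the two counts removes the need to know which.

\section{Getting Started for the Proofs}

We identify graphs with their edge sets, and write $V(S)$ for the set of endpoints of the edges in $S$. The assumption $p=\Omega(1)$ says that $\lambda=O(1)$. Implied constants depend only on upper bounds for $D$ and $\lambda$.

Under $\QQ$, the variables $x_e$ are independent with mean $0$ and variance $1$. Hence the $\chi_S$ with $|S|\le D$ are an orthonormal basis for the polynomials of degree at most $D$, viewed as functions on graphs. Under $\PP$, conditionally on $\pi$,
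\begin{equation}\label{eq:cond}
\text{$x_e=\lambda$ for $e\in\pi(H)$, and the other $x_e$ have the same joint law as under $\QQ$.}
\end{equation}

\section{Proof of Main Theorem}

\subsection{Proof Strategy}
Everything is measured against the numbers $R_t$. We first show that the advantage is at most polynomial in $R$, so that a diverging advantage forces some $R_t$ to diverge. We then show that $g_t$ has planted mean of order $R_t$, while its standard deviation under either hypothesis is $O(R_t^{1-1/t})$.

\subsection{Key Lemmas}

\begin{proposition}\label{prop:adv}
If $D=O(1)$ and $p=\Omega(1)$, then $\Adv^{\le D}=O(R^D)$.
\end{proposition}

\begin{proposition}\label{prop:moments}
For every $H$, every $p\in(0,1)$ and every $t\ge1$, we have $\EE_\QQ g_t=0$ and
\[
t^{-t}R_t-\lambda^t\le\EE_\PP g_t\le R_t,
\qquad
\max\{\Var_\PP g_t,\Var_\QQ g_t\}\le 4t\,(1+R_t)^{2-2/t}.
\]
\end{proposition}

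\subsection{Proof of Theorem \ref{thm:main}: Putting it all together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ have degree at most $D$. Applying Definition \ref{dfn:adv} to $\pm(f-\EE_\QQ f)$ gives the well-known bound
\begin{equation}\label{eq:easy}
|\EE_\PP f-\EE_\QQ f|\le \Adv^{\le D}\sqrt{\Var_\QQ f}.
\end{equation}
So strong separation forces $\Adv^{\le D}\to\infty$, which proves the first claim.

Now suppose that $\Adv^{\le D}\to\infty$. By Proposition \ref{prop:adv}, we can choose $t=t_n\le D$ with $R_t\to\infty$. For any such choice, Proposition \ref{prop:moments} shows that $\EE_\QQ g_t=0$, that $\EE_\PP g_t=\Omega(R_t)$, and that both standard deviations of $g_t$ are $O(R_t^{1-1/D})=o(R_t)$. Hence $g_t$ strongly separates $\PP$ and $\QQ$, and $\Adv(g_t)=\EE_\PP g_t/\sqrt{\Var_\QQ g_t}\to\infty$.
\end{proof}

\subsection{Proof of Key Lemmas}

\begin{proof}[Proof of Proposition \ref{prop:adv}]
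Assume $n\ge4D$. Expanding a polynomial in the basis $(\chi_S)$ and using Cauchy--Schwarz and \eqref{eq:cond}, we get
\begin{equation}\label{eq:advsum}
(\Adv^{\le D})^2\le\sum_{|S|\le D}(\EE_\PP\chi_S)^2,
\qquad
\EE_\PP\chi_S=\lambda^{|S|}\Pr[S\subseteq\pi(H)].
\end{equation}
Fix $S$ with $1\le|S|\le D$, and let $s=|V(S)|\le 2D$. Take a minimal $F\subseteq S$ with $V(F)=V(S)$. Each edge of $F$ has an endpoint of degree one in $F$, since otherwise it could be deleted. So $F$ is a union of vertex-disjoint stars. If these have $t_1,\dots,t_r$ edges, then $r\le D$, each $t_i\le D$, and $\sum_i(t_i+1)=s$.

Exactly $\prod_i\sum_v d_v^{t_i}$ maps $V(S)\to[n]$ send every edge of $F$ to an edge of $H$: for each star, choose the image $v$ of its center and then a neighbor of $v$ for each leaf. The restriction of $\pi^{-1}$ to $V(S)$ is uniform among the $n(n-1)\cdots(n-s+1)\ge(n/2)^s$ injective maps. Since $\lambda^t\sum_v d_v^t=n^{(t+1)/2}R_t$, it follows that
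\[
0\le \EE_\PP\chi_S
\le\lambda^{|S|}\Pr[F\subseteq\pi(H)]
\le\lambda^{|S|-|F|}\Big(\frac2n\Big)^{s}\prod_{i=1}^r n^{(t_i+1)/2}R_{t_i}
=O\big(R^Dn^{-s/2}\big).
\]
For each $s\le 2D$ there are at most $2^{s^2}n^s=O(n^s)$ sets $S$ with $|V(S)|=s$, and the empty set contributes $1$. So the sum in \eqref{eq:advsum} is $O(R^{2D})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Relabeling the vertices changes neither $g_t$ nor the law $G(n,p)$. We may therefore compute the law of $g_t$ under $\PP$ with $\pi$ fixed to be the identity.

By \eqref{eq:cond}, we then have $\chi_S=\lambda^{|S\cap H|}\chi_{S\setminus H}$, and the $\chi_T$ with $T\cap H=\varnothing$ are orthonormal. A $t$-subset of $E_v$ consists of some $k$ of the $d_v$ planted edges at $v$, together with a set $T$ of $t-k$ other edges at $v$. Thus
\begin{equation}\label{eq:expand}
g_t=n^{-(t+1)/2}\sum_{v}\sum_{k=0}^{t}\lambda^k\binom{d_v}{k}\sum_{T\subseteq E_v\setminus H,\ |T|=t-k}\chi_T .
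\end{equation}

\emph{The mean} is the constant term of \eqref{eq:expand}, namely $n^{-(t+1)/2}\lambda^t\sum_v\binom{d_v}{t}$. For every integer $d\ge0$ we have $(d/t)^t-1\le\binom dt\le d^t$; the lower bound is trivial for $d<t$, and follows from $\binom dt\ge(d/t)^t$ otherwise. Summing over $v$ gives
\[
t^{-t}R_t-\lambda^tn^{(1-t)/2}\le\EE_\PP g_t\le R_t .
\]

\emph{The variance} is, by Parseval's identity, the sum of the squared coefficients of the $\chi_T$ with $T\ne\varnothing$. A nonempty $T$ lies in $E_v$ for at most two vertices $v$, so it appears at most twice in \eqref{eq:expand}. For given $v$ and $k$ there are at most $n^{t-k}$ sets $T$. Using $(y+z)^2\le2y^2+2z^2$ and $\binom dk\le d^k$ (with $0^0=1$), we obtain
\begin{equation}\label{eq:parseval}
\Var_\PP g_t\le\frac{2}{n^{t+1}}\sum_v\sum_{k=0}^{t-1}n^{t-k}(\lambda d_v)^{2k}
=\frac2n\sum_v\sum_{k=0}^{t-1}a_v^{2k}.
\end{equation}
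Put $\rho=1+R_t$. For $a\ge0$ and $0\le k\le t-1$,
\[
a^{2k}\le\rho^{2-2/t}+\rho^{-2/t}a^{2t},
\]
where the first term suffices if $a\le\rho^{1/t}$ and the second suffices otherwise. Also, $\sum_va_v^{2t}\le(\sum_va_v^t)^2\le n\rho^2$. Inserting these two bounds in \eqref{eq:parseval} gives $\Var_\PP g_t\le4t\rho^{2-2/t}$.

Finally, $\QQ$ is the planted distribution for the graph with no edges. That case of the calculation gives $\EE_\QQ g_t=0$ and $\Var_\QQ g_t\le4t$.
\end{proof}

\section{Proof of Main Corollary}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:easy}, (a) implies (b), and by Proposition \ref{prop:adv}, (b) implies (c). Clearly (d) implies (a).

Assume (c). Since $a^t\le a+a^D$ for $a\ge0$ and $1\le t\le D$, we have $R\le1+R_1+R_D$. By Proposition \ref{prop:moments}, $g_1+g_D$ has mean $0$ under $\QQ$, and mean at least $D^{-D}R-O(1)$ under $\PP$. By the same proposition and the triangle inequality, its standard deviation under either law is at most $4\sqrt D\,R^{1-1/D}=o(R)$. This gives (d).
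\end{proof}

\begin{remark}\label{rem:t}
For $t\le D$, orthonormality gives $\Var_\QQ g_t=\Theta(1)$. Since $0\le\EE_\PP g_t\le R_t$, the proof of Theorem \ref{thm:main} shows that $g_t$ strongly separates $\PP$ and $\QQ$ \emph{if and only if} $R_t\to\infty$.

Now take $D=2$ and $p=1/2$. Let $H_n$ be $K_{1,n-1}$ for odd $n$, and a $\lfloor\log n\rfloor$-regular graph on $n$ vertices for even $n$. For odd $n$ we have $R_1<2$ and $R_2\to\infty$, while for even $n$ we have $R_1\to\infty$ and $R_2\to0$. So $\Adv^{\le 2}\to\infty$, but neither $g_1$ nor $g_2$ works along the whole sequence. Their sum does.
\end{remark}

\section{Conclusion and Future Directions}

The optimality of star counts rests on two elementary facts. A minimal edge cover is a star forest, which controls the advantage. An edge has two endpoints, which controls the variance. Two directions raised in \cite{YZZ} may be worth revisiting in this light.
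\begin{enumerate}
\item Stars need not be optimal when $p=o(1)$ or $D=\omega(1)$ \cite[Section 4]{YZZ}. Proposition \ref{prop:moments} remains valid in both regimes, and the missing piece is a replacement for Proposition \ref{prop:adv} involving a larger family of shapes.
\item In uniform hypergraphs, each edge of a minimal edge cover still has a vertex that lies in no other edge of the cover. It is natural to ask whether the signed counts of such hypergraphs are constant-degree optimal.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB25}
Kiril Bangachev and Guy Bresler.
\newblock Graph quasirandomness for hypothesis testing of stochastic block models.
\newblock arXiv:2504.17202, 2025.

\bibitem{DMW23}
Abhishek Dhawan, Cheng Mao, and Alexander~S. Wein.
\newblock Detection of dense subhypergraphs by low-degree polynomials.
\newblock arXiv:2304.08135, 2023.

\bibitem{ES81}
Bradley Efron and Charles Stein.
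\newblock The jackknife estimate of variance.
\newblock {\em The Annals of Statistics}, 9(3):586--596, 1981.

\bibitem{EH25}
Dor Elimelech and Wasim Huleihel.
\newblock Detecting arbitrary planted subgraphs in random graphs.
\newblock In {\em Conference on Learning Theory}, 2025. arXiv:2503.19069.

\bibitem{Hop18}
Samuel Hopkins.
\newblock {\em Statistical inference and the sum of squares method}.
\newblock PhD thesis, Cornell University, 2018.

\bibitem{Hul22}
Wasim Huleihel.
\newblock Inferring hidden structures in random graphs.
\newblock {\em IEEE Transactions on Signal and Information Processing over Networks}, 8:855--867, 2022.

\bibitem{Jer92}
Mark Jerrum.
\newblock Large cliques elude the Metropolis process.
\newblock {\em Random Structures \& Algorithms}, 3(4):347--359, 1992.

\bibitem{KWB19}
Dmitriy Kunisky, Alexander~S. Wein, and Afonso~S. Bandeira.
\newblock Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio.
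\newblock In {\em ISAAC Congress}, pages 1--50. Springer, 2019.

\bibitem{MNSSZ23}
Elchanan Mossel, Jonathan Niles-Weed, Youngtak Sohn, Nike Sun, and Ilias Zadik.
\newblock Sharp thresholds in inference of planted subgraphs.
\newblock In {\em Conference on Learning Theory}, pages 5573--5577, 2023.

\bibitem{YZZ}
Xifan Yu, Ilias Zadik, and Peiyuan Zhang.
\newblock Counting stars is constant-degree optimal for detecting any planted subgraph.
\newblock {\em Mathematical Statistics and Learning}, 8:105--164, 2025. arXiv:2403.17766.

\end{thebibliography}

\end{document}
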